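# A short proof of the Fomichov–Ivanovs theorem on spherical clustering of extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomichov and Ivanovs proved that, under an eigenvalue condition, spherical $k$-principal-components clustering has an optimal solution with one centroid in each group of concomitant extremes. We prove the full theorem in a few lines, using only the spectral theorem and the fact that $k$ vectors lie in a $k$-dimensional subspace. We also give a short proof of their companion theorem on spherical $k$-means. When the eigenvalue condition is strict, our argument yields uniqueness of the centroids and a stability inequality with the best constant.

## 1. The theorem

Let $X$ be a random vector in $\mathbb S_+=\{x\in[0,\infty)^d:\|x\|=1\}$, where $\|\cdot\|$ is the Euclidean norm. *Spherical $k$-principal-components ($k$-pc) clustering* chooses centroids $\mathbf x=(x_1,\dots,x_k)\in\mathbb S_+^k$ to maximise
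$$
R(\mathbf x)=E\max_{i\le k}\,(x_i^\top X)^2 .
$$

Let $I_1,\dots,I_k$ be a partition of $\{1,\dots,d\}$ into non-empty sets. Let $F_j$ be the face of $[0,\infty)^d$ consisting of the vectors that vanish outside $I_j$. As in [FI, Assumption 1], we assume throughout that
$$
X\in F_1\cup\dots\cup F_k\quad\text{almost surely.}
$$
Then $\Sigma=E(XX^\top)$ is block diagonal, with blocks $D_1,\dots,D_k$ indexed by $I_1,\dots,I_k$. Write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a symmetric matrix, with $\lambda_2=0$ for a $1\times1$ matrix.

**Theorem 1** (Fomichov and Ivanovs [FI, Theorem 5.2]).

**(a)** *If*
$$
\min_j\lambda_1(D_j)\ \ge\ \max_j\lambda_2(D_j), \tag{1}
$$
*then $R$ has a maximiser $(u_1,\dots,u_k)$ with $u_j\in F_j$ for every $j$.*

**(b)** *Condition (1) holds if $EX_1=\dots=EX_d=\mu$ and $\lambda_2(D_j)\le\mu$ for every $j$.*

In the notation of [FI], $D_j=p_{I_j}\Sigma_{I_j}$ and $\mu=p_{I_j}\mu_{I_j}$, where $p_{I_j}=\Pr(X\in F_j)$. So these are exactly the hypotheses and conclusions stated there. In particular, equality is allowed in (1), and (a) assumes nothing about the means.

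## 2. Previous work and what is new

The only proof of Theorem 1 that I know in the literature is the original one. It has four stages.

1. A duality theorem replaces optimisation over centroids by optimisation over Borel partitions $(A_i)$ of the sphere [FI, Proposition 3.3 and Corollary 3.4]. For finite samples, this reformulation also appears in [PGAG].
2. The duality gives a criterion for optimal centroids to lie in the faces, in terms of the matrices $M_i=E(XX^\top 1_{\{X\in A_i\}})$ [FI, Proposition 4.1].
3. The criterion is verified using the inequality $\sum_{i\le k}\lambda_1(M_i)\le\sum_{i\le k}\lambda_i(M_1+\dots+M_k)$ [FI, Lemma A.2]. This is the main step. Its proof combines Ky Fan's maximum principle, a Gram–Schmidt expansion of the leading eigenvectors of the $M_i$, and a sum-of-squares identity for the cross terms.
4. Part (b) comes from a covariance decomposition and a lower bound on the mean, applied to the conditional law on each face [FI, Lemmas 2.1 and 5.1].

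One could shorten stage 3 by quoting the majorisation theorem of Rotfel'd and Thompson for sums of positive semidefinite matrices (see [MOA, Chapter 9]). That would move the work into a citation and leave the other stages in place.

**What is new.** The proof in Section 3 uses none of these four stages. A pointwise bound on the integrand of $R$ removes the partitions and the matrices $M_i$, so no inequality for sums of matrices is needed. A second pointwise bound gives (b). We do not invoke Ky Fan's principle or the Perron–Frobenius theorem. Sections 4 and 5 contain the companion theorem and the stability inequality, and are not needed for Theorem 1.

**Credit.** The ingredients are classical. Relaxing $k$ centres to a $k$-dimensional subspace is the idea used for Euclidean $k$-means by Drineas, Frieze, Kannan, Vempala and Vinay [DFKVV]. The weighting argument in (2) below is the textbook proof of Fan's principle [F]. The point of this note is that the subspace relaxation of $k$-pc clustering is exact under (1), and that this alone proves (a).

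## 3. Proof of Theorem 1

**(a)** For $j\le k$, let $u_j$ maximise $u^\top\Sigma u=E(u^\top X)^2$ among unit vectors supported on $I_j$. Thus $u_j$ is a leading eigenvector of $D_j$, padded with zeros. Since $X\ge0$, replacing the entries of $u_j$ by their absolute values cannot decrease $E(u_j^\top X)^2$, so we may take $u_j\in F_j$.

Complete these vectors, block by block, to an orthonormal eigenbasis $u_1,\dots,u_d$ of $\Sigma$, with eigenvalues $a_1,\dots,a_d$. Put $t=\max_j\lambda_2(D_j)$. Then $a_j\le t$ for $j>k$, and (1) says that $a_j\ge t$ for $j\le k$. Almost surely at most one of $u_1^\top X,\dots,u_k^\top X$ is non-zero, so $\mathbf u=(u_1,\dots,u_k)$ has
$$
R(\mathbf u)=a_1+\dots+a_k .
$$

Now take any centroids $x_1,\dots,x_k$, and let $P$ be the orthogonal projection onto a $k$-dimensional subspace containing them. Then $|x_i^\top X|=|x_i^\top PX|\le\|PX\|$ for every $i$. The numbers $w_j=u_j^\top Pu_j$ lie in $[0,1]$ and sum to $\operatorname{tr}P=k$. Hence
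$$
\begin{aligned}
R(\mathbf x)\le E\|PX\|^2=\operatorname{tr}(P\Sigma)=\sum_{j=1}^d a_jw_j
&=kt+\sum_{j=1}^d(a_j-t)w_j\\
&\le kt+\sum_{j=1}^k(a_j-t)=R(\mathbf u).
\end{aligned}\tag{2}
$$

**(b)** Let $v$ be the indicator vector of $I_j$. Almost surely, either $v^\top X=0$, or $X\in F_j$ and $v^\top X\ge\|X\|=1$. Therefore
$$
|I_j|\,\lambda_1(D_j)\ \ge\ E(v^\top X)^2\ \ge\ E(v^\top X)=|I_j|\,\mu .
$$
So $\min_j\lambda_1(D_j)\ge\mu\ge\max_j\lambda_2(D_j)$. $\qquad\blacksquare$

**Remark.** In [FI, Remark 3.5], $k$-pc clustering is linked to principal component analysis for $k=1$, and no such link is seen for $k\ge2$. The chain (2) supplies one. The $k$-pc reward never exceeds the second moment captured by the first $k$ uncentred principal components, and under (1) those components are themselves optimal centroids.

## 4. The companion theorem for $k$-means

Spherical $k$-means maximises $R_1(\mathbf x)=E\max_{i\le k}x_i^\top X$ over $\mathbb S_+^k$. The following result is proved in [FI] using the partition duality and an exchange argument for sums of norms [FI, Lemma A.1]. It too follows from a pointwise bound, with the coordinatewise maximum of the centroids in place of their span.

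**Theorem 2** ([FI, Theorem 4.2]). *Suppose that $EX_1=\dots=EX_d=\mu$. Suppose also that $(|I_1|,\dots,|I_k|)$ maximises $\sum_i\sqrt{d_i}$ over non-negative integers $d_1,\dots,d_k$ with sum $d$. Then $R_1$ has a maximiser with $x_i\in F_i$ for every $i$.*

By strict concavity of the square root, the size condition means that any two of the $|I_i|$ differ by at most one.

*Proof.* Given $\mathbf x$, assign each coordinate $\ell$ to one centroid whose $\ell$th entry is largest. Let $J_i$ be the set of coordinates assigned to $x_i$. Since $X\ge0$, we have $\max_i x_i^\top X\le\sum_\ell(\max_i x_{i\ell})X_\ell$. Taking expectations and applying Cauchy–Schwarz gives
$$
R_1(\mathbf x)\le\mu\sum_i\sum_{\ell\in J_i}x_{i\ell}\le\mu\sum_i\sqrt{|J_i|}\le\mu\sum_i\sqrt{|I_i|}.
$$
The normalised indicator vectors of $I_1,\dots,I_k$ attain this bound, because almost surely at most one of them has a non-zero inner product with $X$. $\qquad\blacksquare$

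## 5. A by-product: uniqueness and stability

Theorem 1 says that *some* maximiser lies in the faces. To apply the consistency theorem of Janßen and Wan [JW], one needs the maximiser to be unique up to order, as noted in [FI, Section 4.1]. Keeping track of the losses in (2) proves this whenever (1) is strict.

**Proposition 3.** *Let $\alpha=\min_j\lambda_1(D_j)$ and $\beta=\max_j\lambda_2(D_j)$, and suppose that $\alpha>\beta$. With $u_j$ and $a_j$ as in Section 3, every $\mathbf x\in\mathbb S_+^k$ satisfies*
$$
R(\mathbf u)-R(\mathbf x)\ \ge\ \frac12\Big(1-\frac\beta\alpha\Big)\sum_{j=1}^k a_j\min_{i\le k}\big(1-(x_i^\top u_j)^2\big). \tag{3}
$$
*In particular, $\mathbf u$ is the only maximiser up to order. The factor $\frac12$ cannot be replaced by a larger universal constant.*

*Proof.* Keep $P$ and $w_j$ from Section 3. Let $Q$ be the orthogonal projection onto the span of $u_1,\dots,u_k$, and let $L$ be the union of the lines $\mathbb Rx_i$. On $\{X\in F_j\}$ we have $QX=(u_j^\top X)u_j$. The sum in (3) therefore equals
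$$
\Delta:=E\operatorname{dist}(QX,L)^2 .
$$

Put $A=\sum_{j\le k}a_j(1-w_j)$ and $B=\sum_{j>k}a_jw_j$. The losses in the two inequalities of (2) are
$$
\begin{aligned}
\varepsilon_1&=E\|PX\|^2-R(\mathbf x)=E\operatorname{dist}(PX,L)^2,\\
\varepsilon_2&=R(\mathbf u)-E\|PX\|^2=A-B .
\end{aligned}
$$
Since $\sum_{j\le k}(1-w_j)=\sum_{j>k}w_j$, we have $\alpha B\le\beta A$. With $\kappa=(\alpha+\beta)/(\alpha-\beta)$, it follows that
$$
E\|(P-Q)X\|^2=\sum_{j=1}^d a_j\|(P-Q)u_j\|^2=A+B\le\kappa\,\varepsilon_2 .
$$
Now $\operatorname{dist}(QX,L)\le\operatorname{dist}(PX,L)+\|(P-Q)X\|$. The triangle inequality in $L^2$ and Cauchy–Schwarz give
$$
\Delta\le\big(\sqrt{\varepsilon_1}+\sqrt{\kappa\varepsilon_2}\big)^2\le(1+\kappa)(\varepsilon_1+\varepsilon_2)=\frac{2\alpha}{\alpha-\beta}\big(R(\mathbf u)-R(\mathbf x)\big).
$$
This is (3). If $\mathbf x$ is a maximiser, (3) forces each of the $k$ distinct vectors $u_j$ to occur among the $x_i$, which proves uniqueness.

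For sharpness, take $I_1=\{1,2\}$ and $I_2=\{3\}$. Fix $0<\theta<\pi/4$ and $\sin^2\theta<m<\cos^2\theta$, and put $c=1/(1+m)$. Let $X$ take each of the two values
$$
y_\pm=\big(\cos(\tfrac\pi4\pm\theta),\ \sin(\tfrac\pi4\pm\theta),\ 0\big)
$$
with probability $c/2$, and the value $(0,0,1)$ with probability $cm$. Then $a_1=c\cos^2\theta$, $a_2=\alpha=cm$ and $\beta=c\sin^2\theta$. For $\mathbf x=(y_+,y_-)$ we have $R(\mathbf x)=c$, so the left side of (3) is $\alpha-\beta$. Also $\Delta=\alpha+\beta\cos^2\theta$. The ratio of the right side of (3) to the left side is thus
$$
\tfrac12\big(1+(\beta/\alpha)\cos^2\theta\big),
$$
which tends to $1$ as $m\downarrow\sin^2\theta$ and then $\theta\downarrow0$. $\qquad\blacksquare$

Uniqueness can fail when equality holds in (1). If $k<d$ and $X$ is uniform on the standard basis vectors, then any $k$ distinct basis vectors are optimal.
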